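\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\op}[1]{\|#1\|_{r\to p}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hd}{\mathrm{h}}
\newcommand{\tl}{\mathrm{t}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On $r$-to-$p$ norms of random matrices with signed entries:\\ Gumbel fluctuations and a sharp transition to asymptotic normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

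\begin{document}
\maketitle

\begin{abstract}
Let $A_n$ be a symmetric $n\times n$ random matrix whose off-diagonal entries have mean $\mu_n\ge0$ and variance one, and let $\op{A_n}$ be its norm as an operator from $\ell_r$ to $\ell_p$, where $1<r,p<\infty$. Limit laws for this norm are known in the spectral case $r=p=2$, and for nonnegative entries when $p\le r$. This article treats signed entries, and in particular centered matrices. For Gaussian entries and every $(r,p)$ outside the square $p\le2\le r$, we show that the fluctuations undergo a sharp transition when $\mu_n$ crosses an explicit multiple of $n^{-1/\max\{p,r^*\}}$, where $r^*=r/(r-1)$. Below the threshold the limit law is Gumbel, and the maximizing vector is determined to leading order by a single row. Above it the limit law is normal, and the maximizing vector is nearly constant. When $r\le p$ the result is universal: it holds for all symmetric sub-Gaussian noise distributions other than $\pm1$. Inside the square, where the centered problem is a spin glass, we prove asymptotic normality down to $\mu_n=n^{-1/2}(\log n)^{O(1)}$. The proofs use no positivity. They combine a sharp Clarkson-type inequality with a concentration estimate for local maxima.
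\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Problem statement and motivation}
The $r\to p$ norm of an $n\times n$ matrix $A$ is
\[
\op{A}:=\max_{\|x\|_r=1}\|Ax\|_p .
\]
For $r=p=2$ it is the largest singular value, and its fluctuations for a symmetric random matrix are well understood. They are normal when the entries have a fixed positive mean \cite{FK81}, and follow Tracy--Widom statistics when the entries are centered \cite{Sos99}. The transition occurs when the mean is of order $n^{-1/2}$ \cite{FP07}. Our aim is to find the corresponding picture for other exponents, where there is no spectral theory and the norm is in general NP-hard to compute \cite{HO10}.

Dhara, Mukherjee and Ramanan \cite{DMR} extended the theorem of F\"uredi and Koml\'os to $1<p\le r<\infty$ for matrices with nonnegative entries, including some sparse ones. Both restrictions are essential to their method. Together they give a nonlinear Perron--Frobenius theorem, so that the maximizer is the unique positive fixed point of Boyd's power iteration \cite{Boyd74}. For signed entries, or for $p>r$, the objective can have many local maxima.

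For centered entries, the order of magnitude of the norm has been studied since Bennett, Goodman and Newman \cite{BGN75}; see \cite{LS25} for general two-sided bounds and \cite{Mec04} for concentration inequalities. Chen and Sen \cite{CS23} found the first-order limit of the closely related Gaussian $\ell_r$ Grothendieck problem. They showed that it is a spin glass for $r>2$, and that for $r<2$ its near-maximizers are localized around one row. First-order asymptotics for rectangular matrices are the subject of the recent preprint \cite{Rect}; see also \cite{CHI26} for the relevant non-convex spin glasses. To our knowledge, no limit law for the fluctuations of the centered norm was known for any $(r,p)\in(1,\infty)^2$ other than $(2,2)$.

\subsection{Our contributions}
Write $t^*=t/(t-1)$. A symmetric matrix satisfies $\op{A}=\|A\|_{p^*\to r^*}$. We may therefore assume, and do throughout, that
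\begin{equation}\label{eq:conv}
s:=r^*\le p,\qquad\text{and we put } q:=p^*.
\end{equation}
With this convention, the square $p\le 2\le r$ is the case $p\le2$, and its complement is the case $p>2$.

\paragraph*{{\normalfont(1)} Limit laws.}
Let the entries be distributed as $\mu_n+\xi$, with $\xi$ centered, and put $m=(\E|\xi|^s)^{1/s}$. For Gaussian $\xi$ and $\varepsilon>0$, Theorems \ref{thm:gumbel} and \ref{thm:normal} give the following.
\begin{center}
\begin{tabular}{llll}
exponents & mean & size of fluctuations & limit law\\ \hline
$p>2$ & $0\le\mu_n\le(m-\varepsilon)n^{-1/p}$ & $n^{1/2-1/r}/\sqrt{\log n}$ & Gumbel\\
$p>2$ & $\mu_n\ge(m+\varepsilon)n^{-1/p}$ & $n^{1/p-1/r}$ & normal\\
$p\le2$ & $\mu_n\ge n^{-1/2}(\log n)^K$ & $n^{1/p-1/r}$ & normal
\end{tabular}
\end{center}
The first line contains the centered case. The first two lines also hold for non-Gaussian noise under Assumption \ref{as:2}, which covers every symmetric sub-Gaussian law other than $\pm1$ when $r\le p$. The third line holds for all sub-Gaussian noise. In contrast with the spectral case, the fluctuations drop by a power of $n$ as the mean crosses the threshold.

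The main difficulty in the first line is one of precision. The norm is asymptotic to the largest $\ell_s$ norm of a row. For $p<3$, however, the other rows contribute an amount that is polynomially larger than the fluctuations. We prove that this contribution is deterministic, up to an error polynomially smaller than the fluctuations.

\paragraph*{{\normalfont(2)} The maximizing vector.}
Theorem \ref{thm:vector} identifies the maximizer on both sides of the transition. Below the threshold it is close to the vector dual to the largest row, and above the threshold it is close to a constant vector. At leading order, the first description is the analogue for operator norms of the localization found in \cite{CS23}. The link between localization and Poisson statistics is also familiar from eigenvalues of sparse graphs \cite{ADK23}.

\medskip
We do not obtain a limit law in the spin glass regime, where $p\le2$ and $\mu_n$ is at most about $n^{-1/2}$, nor in the critical window $\mu_nn^{1/p}\to m$. Unlike \cite{DMR}, we keep the noise distribution fixed as $n\to\infty$.

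\subsection{Notation and organization}
We write $\1$ for the all-ones vector, $e_i$ for the coordinate vectors, and $|z|_t:=n^{-1/t}\|z\|_t$ for the normalized $\ell_t$ norm. The norm of a random variable is $\|\cdot\|_{L^t}$, and $g$ is a standard normal variable. Let $\psi_t(z)=|z|^{t-1}\mathrm{sgn}(z)$, and let $\Psi_t$ apply $\psi_t$ to each coordinate. The letters $c,C$ denote positive constants that may change from line to line. These, and the constants in $\lesssim$, depend only on $r$, $p$, the law of $\xi$ and the assumed bounds on $\mu_n$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-K})$ for every $K$. Subscripts $n$ are often omitted.

Section \ref{sec:main} states the results and Section \ref{sec:outline} outlines the proofs. Section \ref{sec:prelim} collects the tools, and Section \ref{sec:global} locates the maximizer. Section \ref{sec:approx} approximates the norm below the threshold. The two limit laws are proved in Sections \ref{sec:gumbel} and \ref{sec:normal}. The appendix proves the Clarkson-type inequality.

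\section{Main results}\label{sec:main}
Fix $1<r,p<\infty$ satisfying \eqref{eq:conv}. The following assumption is in force throughout.

\begin{assumption}\label{as:1}
The variable $\xi$ is sub-Gaussian, with mean zero and variance one. The matrix $G_n=(\xi_{ij})$ is symmetric with zero diagonal, and $(\xi_{ij})_{i<j}$ are independent copies of $\xi$. The matrix $A_n$ has zero diagonal and off-diagonal entries $a_{ij}=\mu_n+\xi_{ij}$, where $0\le\mu_n=O(1)$.
\end{assumption}

The sharp threshold requires one more condition.

\begin{assumption}\label{as:2}
We have $p>2$, the variable $|\xi|$ is not almost surely constant, and at least one of the following holds:
\begin{enumerate}[(a)]
\item $\xi$ is symmetrically distributed and $r\le p$;
\item $\xi$ is Gaussian;
\item $r=2$.
\end{enumerate}
\end{assumption}

\subsection{Gumbel fluctuations of the $r\to p$ norm}
Let $a_i$ be the $i$-th row of $A_n$, and define
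\[
m=\|\xi\|_{L^s},\qquad \tau^2=\var(|\xi|^s),\qquad b_n=\sqrt{2\log n}-\frac{\log\log n+\log4\pi}{2\sqrt{2\log n}}.
\]
Let $m_n$ and $\tau_n$ be defined like $m$ and $\tau$, with $\mu_n+\xi$ in place of $\xi$.

\begin{theorem}\label{thm:gumbel}
Suppose that Assumption \ref{as:2} holds and that $\limsup_n\mu_nn^{1/p}<m$. There are $c>0$ and deterministic numbers $0\le d_n\lesssim n^{1-c}$ such that, with probability tending to one,
\begin{equation}\label{eq:approx}
\Big|\op{A_n}^s-\max_i\|a_i\|_s^s-d_n\Big|\le n^{1/2-c}.
\end{equation}
Moreover, with $\alpha_n=\big((n-1)m_n^s+\tau_n\sqrt n\,b_n+d_n\big)^{1/s}$, for every $t\in\R$,
\begin{equation}\label{eq:gumbel}
\lim_{n\to\infty}\PR\Big(\frac{s\,m^{s-1}\sqrt{2\log n}}{\tau\, n^{1/2-1/r}}\big(\op{A_n}-\alpha_n\big)\le t\Big)=\exp(-e^{-t}).
\end{equation}
\end{theorem}

The shift $d_n$ is defined in Section \ref{sec:approx}. Its size is as follows.

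\begin{proposition}\label{prop:shift}
In Theorem \ref{thm:gumbel}, let $\mu_n=0$. Suppose that $r<p$, or that $r=p$ and $\PR(\xi=0)=0$. Then
\[
d_n=(1+o(1))\,\frac sp\,\frac{\E|g|^p\,(\E|\xi|^{2s-2})^{p/2}}{m^{s(p-1)}}\;n^{2-p/2}.
\]
In particular, if $p>3$ then \eqref{eq:gumbel} holds with $\alpha_n=(nm^s+\tau\sqrt n\,b_n)^{1/s}$.
\end{proposition}

\begin{remark}
Some condition like Assumption \ref{as:2} is needed. For $\xi=\pm1$, all rows of $G_n$ have the same norm and $\tau=0$. If $r>p>2$ and $\xi$ is a symmetric three-valued variable with $\PR(\xi\ne0)$ small, then two rows do better than one. Indeed, Lemma \ref{lem:sparse} gives $n^{-1/s}\op{G_n}\ge2^{-1/q}\|\xi_1+\xi_2\|_{L^s}-o(1)$ for independent copies $\xi_1,\xi_2$ of $\xi$, and this is close to $2^{1/s-1/q}m>m$.
\end{remark}

\subsection{Asymptotic normality of the $r\to p$ norm}
\begin{theorem}\label{thm:normal}
There is a constant $K$, depending only on $r$, $p$ and the law of $\xi$, with the following property. Suppose that one of these conditions holds:
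\begin{enumerate}[{\normalfont(i)}]
\item $p\le2$ and $\mu_n\ge n^{-1/2}(\log n)^K$;
\item $p>2$ and $\mu_n\ge Kn^{-1/p}$;
\item Assumption \ref{as:2} holds and $\liminf_n\mu_nn^{1/p}>m$.
\end{enumerate}
Then, if $\beta_n$ is a median of $\op{A_n}$,
\[
n^{1/r-1/p}\big(\op{A_n}-\beta_n\big)\dto\mathrm{Normal}(0,2).
\]
\end{theorem}

\subsection{The maximizing vector}
Call $(x,y)$ a \emph{maximizing pair} if $\|x\|_r=\|y\|_q=1$ and $y^TA_nx=\op{A_n}$. Thus $x$ is a maximizing vector, and equality in H\"older's inequality gives Boyd's fixed point equations
\begin{equation}\label{eq:boyd}
y=\frac{\Psi_p(A_nx)}{\|A_nx\|_p^{p-1}},\qquad x=\frac{\Psi_s(A_ny)}{\|A_ny\|_s^{s-1}}.
\end{equation}
The pair $(-x,-y)$ is also maximizing, and so is $(y,x)$ when $s=p$. We describe maximizing pairs up to these symmetries.

\begin{theorem}\label{thm:vector}
With probability tending to one, every maximizing pair satisfies the following.
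\begin{enumerate}[{\normalfont(a)}]
\item Under the conditions of Theorem \ref{thm:gumbel}, if $a_I$ is the row of largest $\ell_s$ norm, then
\[
\|y-e_I\|_q+\Big\|x-\frac{\Psi_s(a_I)}{\|a_I\|_s^{s-1}}\Big\|_r\le n^{-c}.
\]
\item Under the conditions of Theorem \ref{thm:normal}, $\;|n^{1/r}x-\1|_2+|n^{1/q}y-\1|_2\le1/\log n$.
\end{enumerate}
\end{theorem}

\subsection{Special cases}
\paragraph*{The $2\to p$ norm.} For $p>2$ and centered entries, Theorem \ref{thm:gumbel} applies to every sub-Gaussian law other than $\pm1$. This includes the centered adjacency matrix of an Erd\H{o}s--R\'enyi graph with fixed edge probability in $(0,1)\setminus\{1/2\}$. For Gaussian entries and $p>3$ the result reads
\[
2\sqrt{\log n}\,\Big(\|G_n\|_{2\to p}-\sqrt n-\frac{b_n}{\sqrt2}\Big)\dto\mathrm{Gumbel}.
\]

\paragraph*{The $p\to p$ norm.} Since $\|G_n\|_{p\to p}=\|G_n\|_{p^*\to p^*}$, this norm has Gumbel fluctuations for every $p\in(1,\infty)\setminus\{2\}$ and every symmetric sub-Gaussian law other than $\pm1$. For these laws, Tracy--Widom behavior is thus confined to $p=2$.

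\section{Proof outline}\label{sec:outline}
\paragraph*{Step 1: Locating the maximizer.}
When $p>2$ we have $q<2$, so a unit vector of $\ell_q$ is a sparse vector plus a remainder of small Euclidean norm. The noise is negligible on the remainder, and obeys a law of large numbers on the sparse part. This reduces the problem to an inequality for sums of independent copies of $\xi$. The inequality shows that the best choice is either one row or the constant vector, with the threshold at $\mu_nn^{1/p}=m$.

\paragraph*{Step 2: Approximating the norm.}
Below the threshold, $\op{A_n}^s$ is therefore the largest of $n$ local maxima, one near each row. We do not compute these local maxima. We subtract $\|a_i\|_s^s$ from the $i$-th one, and show that the difference is insensitive to resampling entries. A high-moment Efron--Stein inequality then concentrates all $n$ differences simultaneously, which gives \eqref{eq:approx}.

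\paragraph*{Step 3: Establishing the limit laws.}
The Gumbel law follows from extreme value theory for the row norms. Above the threshold, we use \eqref{eq:boyd} to show that the maximizer is close to constant in the Euclidean sense. The norm then fluctuates like the sum of the entries.

\section{Preliminaries}\label{sec:prelim}
Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$. For finitely supported $w$, put $S(w)=\sum_iw_i\xi_i$. Assumption \ref{as:2} enters mainly through the next inequality, proved in Appendix \ref{app}.

\begin{lemma}\label{lem:clarkson}
Under Assumption \ref{as:2} there is $\kappa\in(0,1)$ such that, for all $t\in\R$ and all $w$,
\[
\|t+S(w)\|_{L^s}^q\le|t|^q+m^qN(w)^q,\qquad\text{where }N(w)^q:=(1-\kappa)\|w\|_q^q+\kappa\|w\|_\infty^q .
\]
\end{lemma}

\subsection{Norm bounds}
We use the sub-Gaussian Chevet inequality \cite[Section 8.7]{Ver18}. For a bounded symmetric set $U\subset\R^n$, let $\mathsf w(U)$ be its Gaussian width and $\mathrm{rad}(U)$ its Euclidean radius. For two such sets $U$ and $U'$, with probability at least $1-4e^{-h^2}$,
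\begin{equation}\label{eq:chevet}
\sup_{x\in U,\,y\in U'}|y^TGx|\lesssim \mathsf w(U)\,\mathrm{rad}(U')+\mathsf w(U')\,\mathrm{rad}(U)+h\,\mathrm{rad}(U)\,\mathrm{rad}(U').
\end{equation}
(Apply the version for independent entries to the two triangular halves of $G$.) We always take $h=\log n$. The unit ball of $\ell_{t^*}^n$ has width $\lesssim n^{1/t}$ and radius $n^{(1/t-1/2)_+}$. Hence, for fixed $t,t'\in(1,\infty)$, w.o.p.
\begin{equation}\label{eq:norms}
\|G\|_{t^*\to t'}\lesssim n^{1/t+1/t'-1/\max\{t,t',2\}},\qquad \|G\1\|_t\lesssim n^{1/2+1/t}.
\end{equation}
The same bounds hold for $A-\mu\1\1^T=G-\mu I$. Since $\|\1\1^T\|_{q\to t}=n^{1/p+1/t}$, it follows that w.o.p.
\begin{equation}\label{eq:normA}
\|A\|_{q\to t}\lesssim n^{\max\{1/t,1/p\}}\qquad\text{if $p>2$ and $\mu\lesssim n^{-1/p}$.}
\end{equation}
Note also that $\max_{i,j}|\xi_{ij}|\le\log n$ w.o.p.

Put $k=\lfloor n^{1/(4s+4)}\rfloor$, and call a vector \emph{sparse} if it has at most $k$ nonzero coordinates.

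\begin{lemma}\label{lem:sparse}
W.o.p., for all $t\in\R$ and all sparse $w$,
\[
\Big|\,|t\1+Gw|_s-\|t+S(w)\|_{L^s}\Big|\le n^{-c}\,(|t|+\|w\|_2).
\]
\end{lemma}
\begin{proof}
Assume $|t|+\|w\|_2=1$, and let $B=1+\sqrt k\log n$. The coordinates of $t\1+Gw$ outside the support of $w$ are independent copies of $t+S(w)$. By Hoeffding's inequality, the average of $\min\{|\cdot|,B\}^s$ over these coordinates is within $n^{-1/4}$ of its mean, except with probability $2\exp(-n^{1/2}/B^{2s})$. Take an $n^{-2}$-net of the parameters for each possible support. This gives $\exp(O(k\log n))$ points in total. Since $kB^{2s}\le n^{1/4}(\log n)^C$, w.o.p. the estimate holds at all of them.

When $\max|\xi_{ij}|\le\log n$, the truncation at $B$ changes no coordinate. It changes the mean by $o(1/n)$, because $S(w)$ is uniformly sub-Gaussian. The coordinates in the support contribute $O(kB^s/n)$. So on the nets, the $s$-th powers of the two quantities in the lemma differ by $O(n^{-1/4})$. Both quantities are $O(B)$-Lipschitz in $(t,w)$ for a fixed support, and the result follows.
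\end{proof}

\subsection{A concentration inequality}
The following is a crude form of the moment inequalities of \cite{BBLM05}. We include its short proof.

\begin{lemma}\label{lem:ES}
Let $D$ be a function of finitely many independent variables, with finite moments and median $d$. Let $D^{(e)}$ be obtained by replacing the variable $e$ with an independent copy, and put $V=\sum_e(D-D^{(e)})_+^2$. Then $\|D-d\|_{L^{2\ell}}\le2^\ell\ell\,\|\sqrt V\|_{L^{2\ell}}$ for every integer $\ell\ge1$.
\end{lemma}
\begin{proof}
Let $W$ be either $(D-d)_+^\ell$ or $(d-D)_+^\ell$. Since $\PR(W=0)\ge1/2$, we have $\E W^2\le2\var(W)$. By the Efron--Stein inequality and exchangeability,
\[
\var(W)\le\sum_e\E\big[(W-W^{(e)})^2\,1\{D>D^{(e)}\}\big]\le\ell^2\,\E\big[(|D-d|+\sqrt V)^{2\ell-2}\,V\big].
\]
Add the two cases and apply H\"older's inequality. With $\mathsf x=\|D-d\|_{L^{2\ell}}$ and $\mathsf y=\|\sqrt V\|_{L^{2\ell}}$, this gives $\mathsf x^{2\ell}\le4\ell^2(\mathsf x+\mathsf y)^{2\ell-2}\mathsf y^2$. If $\mathsf x\ge\mathsf y$, it follows that $\mathsf x\le2^\ell\ell\,\mathsf y$.
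\end{proof}

\section{Locating the maximizer}\label{sec:global}
In this section Assumption \ref{as:2} holds. For $\|x\|_r=\|y\|_q=1$, put
\[
\bar x=n^{-1/s}\ip{\1,x},\qquad\bar y=n^{-1/p}\ip{\1,y},\qquad\lambda=\mu n^{1/p}.
\]
Then $|\bar x|,|\bar y|\le1$. Since $|\ip{x,y}|\le n^{(1/s+1/p-1)_+}$, we have
\begin{equation}\label{eq:split}
n^{-1/s}y^TAx=n^{-1/s}y^TGx+\lambda\bar x\bar y+O(n^{-c}).
\end{equation}
The first part of the next proposition says that the noise and the mean cannot cooperate. The second part identifies the near-maximizers of the noise.

\begin{proposition}\label{prop:global}
W.o.p. the following hold for all $x,y$ with $\|x\|_r=\|y\|_q=1$.
\begin{enumerate}[{\normalfont(i)}]
\item $n^{-1/s}|y^TGx|+m|\bar x\bar y|\le m+O(n^{-c})$.
\item Suppose that $n^{-1/s}y^TGx\ge m-\varepsilon$ with $\varepsilon\in[0,1]$. Then $1-\|y\|_\infty^q\lesssim(\varepsilon+n^{-c})^{1/q}$, or else $s=p$ and this bound holds with $x$ in place of $y$.
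\end{enumerate}
\end{proposition}
\begin{proof}
Write $y=y_\hd+y_\tl$, where the head $y_\hd$ keeps the $k$ coordinates of largest modulus. Then $\|y_\tl\|_\infty\le k^{-1/q}$, so $\|y_\tl\|_2\le k^{1/2-1/q}\le n^{-c}$. The number $\beta:=n^{-1/p}|\ip{\1,y_\tl}|$ satisfies $\beta\le\|y_\tl\|_q$ and $\beta=|\bar y|+O(n^{-c})$. By Lemmas \ref{lem:clarkson} and \ref{lem:sparse}, for all $t\in\R$ and all sparse $w$,
\begin{equation}\label{eq:head}
|mt\1+Gw|_s\le m\big(|t|^q+N(w)^q\big)^{1/q}+O(n^{-c})(|t|+\|w\|_q).
\end{equation}
We will also use that $N(w)\le\|w\|_q$ and $N(y_\hd)^q\le1-\kappa(1-\|y\|_\infty^q)$.

\emph{The case $s<p$.} Apply \eqref{eq:chevet} to the unit ball of $\ell_r$ and to the set of vectors in the unit ball of $\ell_q$ with Euclidean norm at most $k^{1/2-1/q}$. Since $p>\max\{s,2\}$, this gives
\[
|y_\tl^TGx|\lesssim n^{1/s}k^{1/2-1/q}+n^{1/p+(1/s-1/2)_+}\lesssim n^{1/s-c}.
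\]
So, up to $O(n^{-c})$, the left side of (i) is at most $\max_\pm|\pm m\beta\1+Gy_\hd|_s$. By \eqref{eq:head}, this is at most $m(\beta^q+\|y_\hd\|_q^q)^{1/q}+O(n^{-c})\le m+O(n^{-c})$, which proves (i). Under the hypothesis of (ii), \eqref{eq:head} with $t=0$ gives $m-\varepsilon\le mN(y_\hd)+O(n^{-c})$, which proves (ii).

\emph{The case $s=p$.} Now $r=q$, and we decompose $x=x_\hd+x_\tl$ as well. Unlabeled norms below are $\ell_q$ norms. By \eqref{eq:chevet}, $|y_\tl^TGx_\tl|\lesssim n^{1/p-c}$. Also $|y_\hd^TGx_\hd|\le k^{2/p}\log n$. Therefore
\begin{equation}\label{eq:cross}
n^{-1/p}y^TGx=n^{-1/p}\big(x_\tl^TGy_\hd+y_\tl^TGx_\hd\big)+O(n^{-c}).
\end{equation}
Define $\alpha\ge0$ by $n^{-1/p}|y_\tl^TGx_\hd|=m\alpha\|x_\hd\|$. Take $w=t'x_\hd/\|x_\hd\|$ in \eqref{eq:head}, pair the vector on the left with $y_\tl$, and optimize over $|t|^q+|t'|^q=1$. This gives
\[
\alpha^p+\beta^p\le\|y_\tl\|^p+O(n^{-c}).
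\]
Next use \eqref{eq:head} with $w=y_\hd$ and $t=\pm\beta$, followed by H\"older's inequality. Up to $O(n^{-c})$, the left side of (i), divided by $m$, is at most
\[
\alpha\|x_\hd\|+\|x_\tl\|\big(\|y_\hd\|^q+\beta^q\big)^{1/q}\le\Big(\alpha^p+\big(\|y_\hd\|^q+\beta^q\big)^{p/q}\Big)^{1/p}.
\]
The function $z\mapsto(\|y_\hd\|^q+z)^{p/q}-z^{p/q}$ is nondecreasing on $[0,\infty)$, because $p>q$. Since $\beta\le\|y_\tl\|$, we get
\[
\big(\|y_\hd\|^q+\beta^q\big)^{p/q}-\beta^p\le1-\|y_\tl\|^p .
\]
The last three displays prove (i).

For (ii), let $\varepsilon'=C(\varepsilon+n^{-c})$. By \eqref{eq:cross}, \eqref{eq:head} and H\"older's inequality,
\[
1-\varepsilon'\le\|x_\tl\|N(y_\hd)+N(x_\hd)\|y_\tl\|\le\big(N(y_\hd)^p+\|y_\tl\|^p\big)^{1/p}\le\max\{N(y_\hd),\|y_\tl\|\}^{1-q/p}.
\]
If $N(y_\hd)\ge1-C\varepsilon'$, the bound on $y$ follows. Otherwise $\|y_\tl\|\ge1-C\varepsilon'$, so that $N(y_\hd)\le\|y_\hd\|\lesssim(\varepsilon')^{1/q}$. The first inequality in the display then gives $N(x_\hd)\ge1-C(\varepsilon')^{1/q}$, and the bound on $x$ follows.
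\end{proof}

\section{Approximating the $r\to p$ norm}\label{sec:approx}
Throughout this section and the next, the conditions of Theorem \ref{thm:gumbel} hold. In particular $\mu\lesssim n^{-1/p}$. Put $L=2\log n$, so that $\max|a_{ij}|\le L$ w.o.p. Define
\[
R_i=\|a_i\|_s^s,\qquad u_i=\Psi_s(a_i),\qquad T_i=\Big(\sum_{j\ne i}|(Au_i)_j|^p\Big)^{1/p}.
\]
By truncation and Hoeffding's inequality, w.o.p. $R_i=nm^s(1+O(n^{-c}))$ for all $i$.

Given $i$ and a unit vector $y\in\ell_q^n$ with $y_i\ge0$, write
\[
y=y_ie_i+y',\qquad\eta=\|y'\|_q,\qquad Z=Ay'.
\]
Thus $y_i=(1-\eta^q)^{1/q}$ and $Ay=y_ia_i+Z$. Expanding $|\cdot|^s$ to first order in each coordinate,
\begin{equation}\label{eq:expand}
\|Ay\|_s^s=y_i^sR_i+sy_i^{s-1}\ip{Au_i,y'}+\mathcal B,\qquad 0\le\mathcal B\lesssim n\eta^{\min\{s,2\}},
\end{equation}
w.o.p., simultaneously for all $i$ and $y$. To see the bound on $\mathcal B$, note that the $j$-th remainder is $O(|Z_j|^s)$ if $s\le2$, and $O(|a_{ij}|^{s-2}Z_j^2+|Z_j|^s)$ if $s>2$. Then use H\"older's inequality and the bound $\|Z\|_s\lesssim n^{1/s}\eta$ from \eqref{eq:normA}.

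\subsection{Reduction to local maxima}
For a small constant $c_1>0$, define
\[
\eta_n=\begin{cases}n^{-c_1}&\text{if }s\le2,\\ n^{1/(2p-2)-1/p-c_1}&\text{if }s>2,\end{cases}
\qquad\cY_i=\{y:\ \|y\|_q=1,\ y_i\ge0,\ \|y'\|_q\le\eta_n\}.
\]
Since $(3-p)(p-1)=1-(p-2)^2<1$, we have $\frac{3-p}2<\frac1{2p-2}$. Hence, if $c_1$ is small enough, then in both cases
\begin{equation}\label{eq:eta}
\big(n^{1/p-1/2}+n^{-1/p}\big)^{p-1}\lesssim n^{-c}\eta_n.
\end{equation}

\begin{lemma}\label{lem:local}
If $c_1$ is small enough, then w.o.p. every maximizing pair satisfies, up to symmetry, $y\in\cY_i$ for some $i$.
\end{lemma}
\begin{proof}
We have $\op A\ge R_1^{1/s}\ge n^{1/s}(m-O(n^{-c}))$. For a maximizing pair, \eqref{eq:split} and Proposition \ref{prop:global}(i) therefore give $(m-\lambda)|\bar x\bar y|\lesssim n^{-c}$. Since $\limsup\lambda<m$, we get $|\bar x\bar y|\lesssim n^{-c}$, and so $n^{-1/s}y^TGx\ge m-O(n^{-c})$. By Proposition \ref{prop:global}(ii), up to symmetry there is an $i$ with $y_i\ge0$ and $\eta\le n^{-c}$. This settles the case $s\le2$.

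Let $s>2$. Since $y$ is a maximizer, $\|Ay\|_s^s\ge\|Ae_i\|_s^s=R_i$. Hence \eqref{eq:expand} gives $n\eta^q\lesssim T_i\eta+n\eta^2$. As $q<2$ and $\eta\to0$, this means
\[
\eta\lesssim(T_i/n)^{p-1}.
\]
To bound $T_i$, write $(Au_i)_j=\sum_{l\ne i,j}(\xi_{jl}+\mu)\psi_s(a_{il})$ for $j\ne i$. The variables $\xi_{jl}$ in this sum are independent of row $i$, so their contribution is at most $\sqrt nL^C$ w.o.p. Because $s>2$, Assumption \ref{as:2} makes $\xi$ symmetric, and so $|\E\psi_s(\mu+\xi)|\lesssim\mu$. The contribution of $\mu$ is thus $O(n\mu^2+\sqrt nL^C)$ w.o.p. Consequently $T_i/n\lesssim L^Cn^{1/p-1/2}+n^{-1/p}$, and \eqref{eq:eta} gives $\eta\le\eta_n$.
\end{proof}

Fix such a $c_1$, and define
\[
D_i=\max_{y\in\cY_i}H_i(y,A),\qquad H_i(y,A)=\sum_j\big(|(Ay)_j|^s-|a_{ij}|^s\big).
\]
The variables $D_i$ are identically distributed, and we let $d_n$ be a median of $D_1$. By Lemma \ref{lem:local}, w.o.p.
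\begin{equation}\label{eq:max}
\op A^s=\max_i\,(R_i+D_i).
\end{equation}
Taking $y=e_i$ shows that $D_i\ge0$, while $\|Z\|_s\lesssim n^{1/s}\eta_n$ shows that $D_i\lesssim n\eta_n$ w.o.p. Thus $0\le d_n\lesssim n^{1-c}$.

\subsection{Concentration of the local maxima}
\begin{proposition}\label{prop:conc}
With probability tending to one, $\max_i|D_i-d_n|\le n^{1/2-c}$.
\end{proposition}
\begin{proof}
Fix $i$. We apply Lemma \ref{lem:ES} to $D_i$, with the variables indexed by unordered pairs $e$. Let $y$ attain the maximum defining $D_i$. Since $\cY_i$ is deterministic,
\[
V\le\sum_e\big(H_i(y,A)-H_i(y,A^{(e)})\big)^2 .
\]
W.o.p. all entries and their copies are bounded by $L$. Also, by \eqref{eq:normA}, w.o.p.
\begin{equation}\label{eq:Z}
|Z|_2\lesssim n^{-c},\qquad\text{and}\qquad|Z|_{2s-2}\lesssim n^{-c}\quad\text{if }s>2.
\end{equation}
The second bound is the reason for our choice of $\eta_n$: it holds because $n^{1/p}\eta_n\le n^{1/(2s-2)-c_1}$. In either case $\sum_j|(Ay)_j|^{2s-2}\lesssim nL^C$. Resampling an entry has two kinds of effect.

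First, for $l\ne i$, resampling $\{j,l\}$ changes $(Ay)_j$ by at most $2L|y_l|$. This changes the $j$-th term of $H_i$ by $O\big(L^C|y_l|(1+|(Ay)_j|^{s-1})\big)$. The sum of the squares of these changes, over all $j$ and all $l\ne i$, is
\[
\lesssim L^C\|y'\|_2^2\sum_j\big(1+|(Ay)_j|^{2s-2}\big)\lesssim L^Cn\eta_n^2 .
\]

Second, resampling $\{i,j\}$ changes the $j$-th term through $a_{ij}$. That term equals $\varphi(a_{ij})$, where $\varphi(a)=|y_ia+Z_j|^s-|a|^s$ and $Z_j$ does not involve $a_{ij}$. Let $\gamma=\min\{1,s-1\}$. For $|a|\le L$, the H\"older continuity of $\psi_s$ and the bound $1-y_i\le\eta_n$ give
\[
|\varphi'(a)|=s\,\big|y_i\psi_s(y_ia+Z_j)-\psi_s(a)\big|\lesssim L^C\big(\eta_n^\gamma+|Z_j|^\gamma+|Z_j|^{s-1}\big).
\]
By \eqref{eq:Z} and Jensen's inequality, the sum over $j$ of the squares of these changes is $O(n^{1-c})$.

Each resampling affects at most two terms of $H_i$, so $V\lesssim n^{1-c}$ w.o.p. Moreover, $V$ is always bounded by a polynomial in $n$ and in the largest modulus of the entries and their copies. Hence $\|\sqrt V\|_{L^{2\ell}}\le C_\ell n^{1/2-c}$ for every fixed $\ell$, with $c$ independent of $\ell$. Lemma \ref{lem:ES} and Markov's inequality give
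\[
\PR\big(|D_i-d_n|>n^{1/2-c/2}\big)\le C'_\ell\, n^{-c\ell}.
\]
Choose $\ell>1/c$ and take a union bound over $i$.
\end{proof}

\section{Gumbel fluctuations}\label{sec:gumbel}
\begin{proof}[Proof of Theorem \ref{thm:gumbel}]
The estimate \eqref{eq:approx} follows from \eqref{eq:max} and Proposition \ref{prop:conc}. Note that $m_n\to m$ and $\tau_n\to\tau>0$. We claim that the points
\[
\zeta_i=\sqrt{2\log n}\,\Big(\frac{R_i-(n-1)m_n^s}{\tau_n\sqrt n}-b_n\Big),\qquad 1\le i\le n,
\]
converge to a Poisson process of intensity $e^{-t}\,dt$ on $(-\infty,\infty]$.

We use Cram\'er's theorem for bounded summands \cite{Fel43}. Suppose that $\Sigma$ is a sum of $M$ i.i.d.\ centered variables of variance $v^2$, bounded by $B$. Then $\PR(\Sigma>zv\sqrt M)\sim\PR(g>z)$ whenever $z\ge0$ and $(1+z^3)B/(v\sqrt M)\to0$.

Replace each $|a_{ij}|^s$ by $\min\{|a_{ij}|,L\}^s$. W.o.p. this changes nothing, and it alters means and variances by $O(n^{-K})$ for every $K$. Fix $\ell$ distinct rows, and delete the entries with both indices among them. This moves each of the corresponding $\zeta_i$ by a deterministic $o(1)$ bound, and makes these $\ell$ variables independent. We have $n\,\PR(g>b_n+t/\sqrt{2\log n})\to e^{-t}$. So by Cram\'er's theorem, for any finite union $J$ of intervals bounded below,
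\[
n^\ell\,\PR(\zeta_1,\dots,\zeta_\ell\in J)\to\Big(\int_Je^{-t}\,dt\Big)^\ell .
\]
Convergence of these factorial moments proves the claim. In particular, $\max_i\zeta_i$ converges to the Gumbel law, and by \eqref{eq:approx} so does
\[
\frac{\sqrt{2\log n}}{\tau\sqrt n}\big(\op A^s-\alpha_n^s\big).
\]
Both $\op A$ and $\alpha_n$ are asymptotic to $mn^{1/s}$, so the mean value theorem gives \eqref{eq:gumbel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vector}(a)]
By the Poisson convergence, for any fixed $c>0$, the gap between the two largest $R_i$ exceeds $2n^{1/2-c}$ with probability tending to one. By Proposition \ref{prop:conc}, the maximum in \eqref{eq:max} is then attained only at $I$. Lemma \ref{lem:local} now gives $y\in\cY_I$ up to symmetry. Hence $\|y-e_I\|_q\lesssim n^{-c}$ and, by \eqref{eq:normA}, $\|Ay-a_I\|_s\lesssim n^{1/s-c}$. The map $\Psi_s$ is H\"older continuous from the unit sphere of $\ell_s$ to that of $\ell_r$, with constants independent of $n$. The bound on $x$ therefore follows from \eqref{eq:boyd}.
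\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shift}]
Take $i=1$ and drop this index. Conditionally on the first row, the variables $W_j=(Au)_j/\|u\|_2$, $j\ne1$, are weighted sums of independent copies of $\xi$, and the weights are w.o.p. uniformly $o(1)$. By the central limit theorem and uniform integrability, $\E|W_j|^p\to\E|g|^p$ uniformly in $j$. Two of these sums share only one entry, so the covariances of the $|W_j|^p$ tend to zero uniformly. By Chebyshev's inequality, in probability,
\begin{equation}\label{eq:T}
T^p\sim n\,\E|g|^p\,\big(n\,\E|\xi|^{2s-2}\big)^{p/2},\qquad R\sim nm^s.
\end{equation}

Next we show that the remainder in \eqref{eq:expand} is $o(n\eta^q)$, uniformly on $\cY_1$. If $r<p$, then $\min\{s,2\}>q$ and this is immediate. If $r=p$, then $s=q<2$, and the $j$-th remainder is $O(\min\{|Z_j|^q,|a_{1j}|^{q-2}Z_j^2\})$. Split the sum according to whether $|a_{1j}|>\varepsilon$, and use $\|Z\|_2\lesssim\sqrt n\,\eta$ and H\"older's inequality. This gives
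\[
\mathcal B\lesssim\varepsilon^{q-2}n\eta^2+\big(\PR(|\xi|\le\varepsilon)+o(1)\big)^{1-q/2}\,n\eta^q .
\]
Since $\PR(\xi=0)=0$ and $\varepsilon>0$ is arbitrary, the claim follows.

For given $\eta$, the maximum of $\ip{Au,y'}$ is $T\eta$. Hence
\[
D_1=s\max_{0\le\eta\le\eta_n}\Big((1+o(1))\,T\eta-(1+o(1))\frac{R\eta^q}{q}\Big)=(1+o(1))\,\frac sp\,\frac{T^p}{R^{p-1}}.
\]
Here the optimal value $\eta\sim(T/R)^{p-1}$ is smaller than $\eta_n$, by \eqref{eq:T} and \eqref{eq:eta}. Substituting \eqref{eq:T} gives the stated asymptotics for $D_1$ in probability, and hence for its median. If $p>3$, then $d_n=o(\sqrt{n/\log n})$, so $d_n$ can be dropped from $\alpha_n$.
\end{proof}

\section{Asymptotic normality}\label{sec:normal}
Assume the conditions of Theorem \ref{thm:normal}, with $K\ge1$. Put
\[
\delta=\frac1{\mu\sqrt n},\qquad\theta=\frac1{\mu\,n^{1/\max\{p,2\}}},\qquad E=\frac{G-\mu I}{\mu n}.
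\]
For large $n$ we have $\theta\le1+1/m$, so the implicit constants below do not depend on $K$. Also $\delta\to0$. By \eqref{eq:norms}, for fixed $t,t'\in(1,\max\{p,2\}]$, w.o.p. for all $z$,
\begin{equation}\label{eq:E}
|Ez|_2\lesssim\delta|z|_2,\qquad|Ez|_{t'}\lesssim\theta|z|_{t^*},\qquad|E\1|_t\lesssim\delta.
\end{equation}

\subsection{Approximation of the maximizer}
\begin{proof}[Proof of Theorem \ref{thm:vector}(b)]
Let $(x,y)$ be a maximizing pair. Put $X=n^{1/r}x$ and $Y=n^{1/q}y$. Then $|X|_r=|Y|_q=1$, and the numbers $\bar x,\bar y$ defined in Section \ref{sec:global} are the averages of $X$ and $Y$.

We first show that $\bar x\bar y$ is close to one. We have $Y^TAX/(\mu n^2)=\bar x\bar y+Y^TEX/n$. Comparing with $X=Y=\1$ and using \eqref{eq:E}, we get $\bar x\bar y\ge1-C\theta$. This suffices in cases (i) and (ii). In case (iii), the same comparison, together with \eqref{eq:split} and Proposition \ref{prop:global}(i), gives
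\[
(1-o(1))\lambda\le m+(\lambda-m)\bar x\bar y+o(1),
\]
so $\bar x\bar y\to1$. After a change of sign, $\bar x$ and $\bar y$ are both close to one. Since $|X+\1|_r\ge1+\bar x$, uniform convexity shows that $|X-\1|_r$ is small, and likewise $|Y-\1|_q$. Precisely, both are below any prescribed constant once $K$ and $n$ are large.

Put $e=EX/\bar x$ and $f=EY/\bar y$. Then \eqref{eq:boyd} becomes
\begin{equation}\label{eq:fix}
Y=\frac{\Psi_p(\1+e)}{|\1+e|_p^{p-1}},\qquad X=\frac{\Psi_s(\1+f)}{|\1+f|_s^{s-1}}.
\end{equation}
We must bound $W:=|X-\1|_2+|Y-\1|_2$.

\emph{The case $p\le2$.} Here $|e|_p+|f|_s\lesssim\theta=\delta$. For $t\le2$ we have $|\psi_t(1+z)-1|\le2|z|^{t-1}$. Since $r,q\ge2$, it follows from \eqref{eq:fix} that $W\le|X-\1|_r+|Y-\1|_q\lesssim\delta^{s-1}$. This is at most $1/\log n$ if $K$ is large.

\emph{The case $p>2$.} Let $\sigma=\max\{s,2\}$, so that $\sigma^*=\min\{r,2\}$. Put
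\[
\omega=|e|_p^{p-1}+1\{s>2\}\,|f|_s^{s-1}.
\]
By \eqref{eq:E},
\begin{equation}\label{eq:ef}
|e|_2+|f|_2\lesssim\delta(1+W),\qquad|e|_p+|f|_\sigma\lesssim\delta+|X-\1|_{\sigma^*}+|Y-\1|_q .
\end{equation}
In particular $|e|_p+|f|_\sigma$ is small. For $t>1$ and $z\in\R$,
\[
|\psi_t(1+z)-1|\lesssim|z|+1\{t>2\}|z|^{t-1},\qquad\big||1+z|^t-1\big|\lesssim|z|+|z|^t .
\]
The second inequality shows that the denominators in \eqref{eq:fix} are $1+O(\delta(1+W)+\omega)$. The first then gives
\begin{equation}\label{eq:XY}
|X-\1|_{\sigma^*}+|Y-\1|_q\lesssim\delta(1+W)+\omega,\qquad W\lesssim\delta(1+W)+\omega/\delta .
\end{equation}
For the bound on $W$ we used that, for $2<t\le p$,
\[
|z|_{2t-2}^{t-1}\le n^{1/2-1/t}|z|_t^{t-1}\qquad\text{and}\qquad n^{1/2-1/t}\le\theta/\delta\lesssim1/\delta .
\]

Since $\delta\to0$, the second bound in \eqref{eq:XY} gives $\delta W\lesssim\delta^2+\omega$. Substituting this in the first bound and using \eqref{eq:ef}, we obtain
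\[
|e|_p+|f|_\sigma\lesssim\delta+\omega .
\]
The exponents in $\omega$ exceed one and $|e|_p+|f|_\sigma$ is small, so $\omega$ can be absorbed in the left side. Thus $|e|_p+|f|_\sigma\lesssim\delta$, and
\[
W\lesssim\delta+\delta^{p-2}+1\{s>2\}\,\delta^{s-2}\lesssim n^{-c},
\]
because $\delta\lesssim n^{1/p-1/2}$.
\end{proof}

\subsection{Proof of asymptotic normality}
\begin{proof}[Proof of Theorem \ref{thm:normal}]
Let $\mathcal K$ be the set of pairs $(X,Y)$ with $|X|_r=|Y|_q=1$ and $|X-\1|_2+|Y-\1|_2\le1/\log n$. Define
\[
D=\max_{(X,Y)\in\mathcal K}\frac1n\sum_{i\ne j}a_{ij}(Y_iX_j-1).
\]
By Theorem \ref{thm:vector}(b), with probability tending to one,
\[
n^{1/r-1/p}\op A=\frac2n\sum_{i<j}a_{ij}+D .
\]
On $\mathcal K$ we have $n^{-2}\sum_{i,j}(Y_iX_j-1)^2\lesssim(\log n)^{-2}$. Let $\xi'_{ij}$ be the resampled entries. Evaluating at the pair that attains $D$, we see that the quantity $V$ in Lemma \ref{lem:ES} satisfies
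\[
\E V\lesssim(\log n)^{-2}\;\E\max_{i<j}(\xi_{ij}-\xi_{ij}')^2\lesssim1/\log n .
\]
Hence $D$ minus its median tends to zero in probability. The sum $\frac2n\sum_{i<j}\xi_{ij}$ converges in law to $\mathrm{Normal}(0,2)$. This proves the theorem for some deterministic centering. The limit has a unique median at zero, so the centering may be replaced by $\beta_n$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:clarkson}}\label{app}
\paragraph{Case (a).} Here $q\le s\le p$, so $q':=\min\{s,s^*\}\ge q$. Clarkson's inequality in $L^s$ \cite{Cla36} states that
\[
\Big(\tfrac12\|U+U'\|_{L^s}^{(q')^*}+\tfrac12\|U-U'\|_{L^s}^{(q')^*}\Big)^{1/(q')^*}\le\big(\|U\|_{L^s}^{q'}+\|U'\|_{L^s}^{q'}\big)^{1/q'} .
\]
If $U'$ is symmetric and independent of $U$, the left side equals $\|U+U'\|_{L^s}$. Therefore
\begin{equation}\label{eq:sub}
\|U+U'\|_{L^s}^q\le\|U\|_{L^s}^q+\|U'\|_{L^s}^q .
\end{equation}
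In particular, it suffices to prove the lemma for $t=0$.

We first show that the continuous function
\[
\rho(z):=\frac{\|\xi_1+z\xi_2\|_{L^s}^q-m^q}{m^qz^q},\qquad0<z\le1,
\]
has supremum $\rho_0<1$. It is enough to check that $\rho(z)<1$ for each $z$ and that $\limsup_{z\to0}\rho(z)<1$.
\begin{itemize}
\item If $q<s<p$, then $q'>q$. Both facts follow from $\rho(z)\le z^{-q}\big((1+z^{q'})^{q/q'}-1\big)$.
\item If $s=p$, the scalar Clarkson inequality gives $\|\xi_1+z\xi_2\|_{L^p}^q\le\big\||\xi_1|^q+z^q|\xi_2|^q\big\|_{L^{p/q}}$. This is strictly less than $m^q(1+z^q)$, since equality in Minkowski's inequality would force $|\xi|$ to be constant. Also $\E|\xi_1+z\xi_2|^p=m^p+O(z^2)$, so $\rho(z)\to0$ as $z\to0$.
\item If $s=q$, we use that $0\le\frac12(|a+b|^q+|a-b|^q)-|a|^q\le|b|^q$, where the upper bound is strict when $ab\ne0$. This gives $\rho(z)<1$. By dominated convergence, $\rho(z)\to\PR(\xi=0)<1$ as $z\to0$.
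\end{itemize}

Now let $|w_1|\ge|w_2|\ge\cdots$, and put $w'=(w_2,w_3,\dots)$. Since $\xi$ is sub-Gaussian,
\[
\|S(w')\|_{L^s}\lesssim\|w'\|_2\le|w_2|^{1-q/2}\|w'\|_q^{q/2}.
\]
So there is $\varepsilon>0$ such that $|w_2|\le\varepsilon\|w'\|_q$ implies $\|S(w')\|_{L^s}\le\frac m2\|w'\|_q$. In that case \eqref{eq:sub} gives
\[
\|S(w)\|_{L^s}^q\le m^q\big(\|w\|_q^q-(1-2^{-q})\|w'\|_q^q\big).
\]
Otherwise, apply the bound on $\rho$ to the first two terms and \eqref{eq:sub} to the others. This gives
\[
\|S(w)\|_{L^s}^q\le m^q\big(\|w\|_q^q-(1-\rho_0)\varepsilon^q\|w'\|_q^q\big).
\]
Since $\|w'\|_q^q=\|w\|_q^q-\|w\|_\infty^q$, the lemma follows in this case.

\paragraph{Cases (b) and (c).} In case (b) we may assume $s<q$, as otherwise case (a) applies. It suffices to show that
\begin{equation}\label{eq:two}
\|t+S(w)\|_{L^s}^2\le t^2+m^2\|w\|_2^2 .
\end{equation}
Indeed, $z\mapsto z^{q/2}$ is subadditive, and the arithmetic-geometric mean inequality gives
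\[
\|w\|_2^q\le\big(\|w\|_\infty^{q}\big)^{1-q/2}\big(\|w\|_q^q\big)^{q/2}\le\big(1-\tfrac q2\big)\|w\|_\infty^q+\tfrac q2\|w\|_q^q .
\]
In case (c), \eqref{eq:two} is an identity. In case (b) we must show that $\Phi(t):=\E|t+g|^s$ is at most $F(t):=(m^2+t^2)^{s/2}$ for $t\ge0$. Here $1<s<2$, so $m<1$.

Let $\mathcal Lh=h''+th'-sh$. The heat equation and scaling give $\mathcal L\Phi=0$, and direct differentiation gives
\[
\mathcal LF=s(m^2+t^2)^{s/2-2}\big[m^2(1-m^2)+(s-1-m^2)t^2\big].
\]
This is positive at $t=0$ and changes sign at most once on $(0,\infty)$. The function $e^{t^2/2}(F'\Phi-F\Phi')$ vanishes at $0$ and has derivative $e^{t^2/2}\Phi\,\mathcal LF$. So it too is first positive and changes sign at most once. Hence $F/\Phi$ first increases and then possibly decreases. It equals one at $t=0$ and tends to one at infinity, so $F\ge\Phi$. \qed

\end{document}
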